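# A short proof of snaking and isolas for reversible maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bramburger and Sandstede proved that a closed loop of fronts of a reversible planar map generates branches of symmetric homoclinic orbits, exponentially close to the lifted loop in every $C^k$ norm. We give a short, self-contained proof. Subtracting one explicit solution of the linearised equation turns the equation for symmetric orbits into a small perturbation of the equation for fronts, and a single contraction solves it. The argument works in every dimension and needs no assumption on the order of tangencies.

## 1. Introduction

**Known results.** Beck, Knobloch, Lloyd, Sandstede and Wagenknecht [3] showed for differential equations that the bifurcation diagram of fronts determines that of long localised patterns; see also [2]. The result for maps, and hence for lattices, is the main theorem of Bramburger and Sandstede [1, Theorem 2.4]. Bramburger [8] extended the theory to multi-pulses. The recent stability theory [9] relies on [1, 8] for existence. We know of no other proof of the theorem.

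The proof in [1] has five parts.

1. The hypotheses are translated into statements about invariant manifolds, using theorems of Beyn–Kleinkauf and Palmer (Lemma 2.3).
2. The local invariant manifolds are straightened (Lemma 3.1).
3. A Shilnikov boundary value problem is solved, with exponential bounds on all derivatives (Lemma 3.2). This is the analytic core, and it is quoted as the discrete analogue of a theorem of Schecter [10].
4. A global defining function for the unstable manifold is assembled (Lemmas 4.1 and 4.2, Remark 2).
5. A matching equation is solved by a contraction normal to the loop (Theorem 4.3).

There are also gluing arguments in function spaces. That of Bengel and de Rijk [4] assumes nondegenerate fronts, which excludes the folds of a snake. That of Beyn and Hüls [6] works near one homoclinic tangency and does not estimate derivatives.

**What is new.** We replace parts 1–4 by an explicit substitution (Lemma 2) and an elementary estimate (Lemma 3). Only the last contraction remains. We use no Shilnikov problem, inclination lemma, exponential dichotomy or form of Lin's method.

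The proof gives more than the original statement. It does not use quadratic tangency [1, Hypothesis 3(2)], and it gives an explicit rate. It also holds in any dimension with no spectral assumption beyond hyperbolicity, whereas the extension sketched in [1, §5.4] assumes a real leading eigenvalue and a spectral gap. Asymmetric orbits, the subject of a separate theorem in [1], are not treated here.

**Tools and credit.** We use the contraction principle, the inverse and implicit function theorems, and the Landau–Kolmogorov inequality on $[0,1]$:
$$\|f\|_{C^k}\le C_{k,m}\,\|f\|_{C^0}^{1-k/m}\,\|f\|_{C^m}^{k/m}\qquad(0\le k<m).\tag{1}$$
The stable manifold appears only in Section 4, because the statement in [1] is phrased in terms of it. Our substitution turns the symmetry condition into a projection boundary condition, a device from the numerical analysis of connecting orbits [5]. Splitting a pattern into summands that solve perturbed front equations is in the spirit of [7].

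## 2. Setting and general theorem

Let $F=F_\mu$ be a $C^\infty$ family of diffeomorphisms of $\mathbb R^d$, with $\mu$ in a compact interval $J$. Assume:

**(H1)** $F^{-1}=RFR$ for a linear involution $R$.

**(H2)** $F$ has two distinct hyperbolic fixed points $e$ and $0$ in $\operatorname{Fix}R$.

In [1] these points are called $0$ and $u^*$. We have moved $u^*$ to the origin, and $e$ may depend smoothly on $\mu$.

A *front* is a pair $p=(w,\mu)$, where $w$ is an orbit of $F_\mu$ with $w_n\to e$ as $n\to-\infty$ and $w_n\to0$ as $n\to+\infty$. Fronts are zeros of
$$G:\ell^\infty\times J\to\ell^\infty,\qquad G(w,\mu)_n=w_{n+1}-F_\mu(w_n).$$
This map commutes with the shift $(Sw)_n=w_{n+1}$. Assume further:

**(H3)** $\Gamma$ is a connected component of the set of fronts, it avoids $\partial J$, and $DG$ is surjective along $\Gamma$.

**(H4)** Modulo the shift, $\Gamma$ is a closed loop.

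These assumptions are contained in Hypotheses 1–4 of [1].

Write $F(\xi)=A\xi+g(\xi)$ with $A=DF(0)$. Let $E^s,E^u$ be the stable and unstable subspaces of $A$, with projections $\Pi^s,\Pi^u$. We usually suppress their dependence on the parameter. Let $\eta_*<1$ be the maximum over $J$ of the spectral radius of $A|_{E^s}$. By (H1), $A^{-1}|_{E^u}$ has the same spectrum.

Throughout, $\eta$ is any number in $(\eta_*,1)$. Constants $C$ may depend on $\eta$ and on the number of derivatives taken. We first recall a standard fact.

**Lemma 1.** *If an orbit segment $u_{-m},\dots,u_m$ lies in a sufficiently small fixed ball about $0$, then $|u_0|\le C\eta^m$. The same holds at $e$, with some rate less than $1$.*

*Proof.* Choose a norm $|\xi|=\max(|\xi^s|,|\xi^u|)$ in which $A|_{E^s}$ and $A^{-1}|_{E^u}$ have norm less than $\eta$. Near $0$, the map $F$ preserves the cone $|\xi^u|\ge|\xi^s|$ and multiplies norms there by at least $1/\eta$. The map $F^{-1}$ does the same on the cone $|\xi^s|\ge|\xi^u|$. The point $u_0$ lies in one of the two cones, which gives the bound. The same norm works for nearby parameters, and $J$ is compact. ∎

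**The curve of fronts.** Put $M=\bigcup_{N\in\mathbb Z}S^N\Gamma$. An element $(\dot w,\dot\mu)$ of $\ker DG$ is determined by $(\dot w_0,\dot\mu)$, so this kernel is finite-dimensional. By Lemma 1, zeros of $G$ near a front are fronts. The implicit function theorem therefore makes $M$ a submanifold with $T_pM=\ker DG(p)$. By (H4), it is a curve covering the circle $M/S$.

Fix a *phase*, that is, a smooth function $\tau:M\to\mathbb R$ with $\tau(Sp)=\tau(p)+1$. Put $M_T=\{\tau>T\}$. Fix also a regular path $\gamma:[0,1]\to\Gamma$ that goes once round $M/S$. The arcs $\gamma_N=S^N\gamma$ cover $M$, and $\tau=N+O(1)$ on $\gamma_N$. For functions on $M$, write
$$\|f\|_{k,N}=\|f\circ\gamma_N\|_{C^k[0,1]}.$$

The fronts on the compact arc $\gamma$ are bounded and converge to their limits uniformly. Hence $M$ is bounded, and Lemma 1 and shifting give
$$|w_n|\le C\eta^{\tau(p)+n}\qquad\text{for all } p=(w,\mu)\in M,\ n\in\mathbb Z.\tag{2}$$

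**Symmetric orbits.** An orbit is *symmetric* if $R$ maps it onto itself. Then $Ru_n=u_{c-n}$ for some $c$ and all $n$. After a shift, $c=-1$ or $c=0$. These two cases are equivalent, respectively, to
$$u_0\in\operatorname{Fix}(FR)\quad(\textit{type }1),\qquad\qquad u_0\in\operatorname{Fix}R\quad(\textit{type }2).$$
For a non-periodic orbit $c$ is unique. Thus homoclinic orbits of types 1 and 2 are exactly the off-site and on-site orbits of [1], centred at the origin.

An orbit $u$ of $F_\nu$ of type $j$ is said to *$\varepsilon$-follow* the front $(w,\mu)$ if
$$|\nu-\mu|+\sup_{n\le0}|u_n-w_n|<\varepsilon .$$

**Theorem A.** *Assume (H1)–(H4) and let $j\in\{1,2\}$. There are $\varepsilon_0>0$ and, for all large $T$, a smooth embedding*
$$M_T\to\ell^\infty\times J,\qquad p=(w,\mu)\mapsto(u^j(p),\mu_j(p)),$$
*with the following properties.*

**(a)** *$u^j(p)$ is an orbit of $F_{\mu_j(p)}$ of type $j$, homoclinic to $e$.*

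**(b)** *Every orbit of type $j$ that $\varepsilon_0$-follows a front in $M_{T+1}$ belongs to this family.*

**(c)** *For every $\eta\in(\eta_*,1)$ and $k\ge0$ there is $C$ such that, for all large $N$ and all $n\le0$,*
$$\|\mu_j-\mu\|_{k,N}\le C\eta^{2N},\qquad \|u^j_n-w_n\|_{k,N}\le C\eta^{N+\min(N,|n|)}.$$

If $\Gamma$ is closed (a 0-loop in [1]), the curves $S^N\Gamma$ give an infinite stack of isolas. Otherwise (a 1-loop), $\Gamma$ is a line on which $\mu$ is periodic and $\tau$ is unbounded, and it gives a snake. Section 4 deduces the planar statement in the coordinates of [1].

## 3. Proof of Theorem A

### Step 1. The symmetry condition is a graph

Let $I=FR$ if $j=1$ and $I=R$ if $j=2$. In both cases $I^2=\mathrm{id}$ and $IFI=F^{-1}$. So $B=DI(0)$ is an involution that interchanges $E^s$ and $E^u$, and
$$\operatorname{Fix}B=\{\xi+B\xi:\xi\in E^s\}.$$
Bochner's map $\phi=\frac12(\mathrm{id}+BI)$ satisfies $D\phi(0)=\mathrm{id}$ and $\phi\circ I=B\circ\phi$. Near $0$ we therefore have
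$$\operatorname{Fix}I=\phi^{-1}(\operatorname{Fix}B)=\{\xi+\sigma(\xi):\xi\in E^s\},$$
where $\sigma$ takes values in $E^u$, is smooth in $\xi$ and the parameter, and satisfies $\sigma(0)=0$.

### Step 2. The substitution

For $z=(v,\nu)\in\ell^\infty\times J$ with $v_0$ small, define
$$b_n=A^n\sigma(\Pi^sv_0)\qquad(n\le0),$$
$$H(z)_n=\begin{cases}v_{n+1}-Av_n-g(v_n+b_n),&n<0,\\ v_{n+1}-Av_n,&n\ge0.\end{cases}$$
All maps are taken at the parameter $\nu$.

**Lemma 2.** *If $H(v,\nu)=0$, then $u_n=v_n+b_n$ $(n\le0)$ is the left half of a bounded orbit of $F_\nu$ of type $j$. Every bounded orbit of type $j$ with $u_0$ small arises in this way from exactly one $v$, namely*
$$v_n=u_n-A^n\Pi^uu_0\quad(n\le0),\qquad v_n=A^n\Pi^su_0\quad(n\ge0).\tag{3}$$

*Proof.* Since $b_{n+1}=Ab_n$, the equations for $n<0$ say that $u_{n+1}=F(u_n)$. The equations for $n\ge0$ say that $v_n=A^nv_0$, which is bounded exactly when $v_0\in E^s$. Then $u_0=v_0+\sigma(v_0)\in\operatorname{Fix}I$, and (3) holds. The right half of the orbit is the reflection of the left half, so it is bounded too.

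Conversely, given $u$, define $v$ by (3). Since $\Pi^uu_0=\sigma(\Pi^su_0)$, we have $u_n=v_n+b_n$ for $n\le0$, and hence $H(v,\nu)=0$. ∎

Cauchy's formula
$$A^{-m}\Pi^u=\frac1{2\pi i}\oint_{|\zeta|=\eta}\zeta^m(\zeta-A^{-1})^{-1}\,d\zeta\qquad(m\ge0)$$
shows that $A^{-m}\Pi^u$ and each of its parameter derivatives are $O(\eta^m)$. Therefore
$$|b_n|\le C\eta^{|n|}|v_0|,\qquad\|D^kb_n\|\le C\eta^{|n|}.\tag{4}$$
In particular $H$, like $G$, is smooth, and each of its derivatives is bounded on bounded sets.

### Step 3. $H$ is close to $G$

**Lemma 3.** *Let $P=H-G$ and $p\in M$. If $\omega:=\eta^{\tau(p)}+\|z-p\|$ is small, then*
$$\|P(z)\|\le C\omega^2,\qquad\|DP(z)\|\le C\omega .$$

*Proof.* On bounded sets, $|g(\xi)|\le C|\xi|^2$, $\|Dg(\xi)\|\le C|\xi|$, and $Dg$ is Lipschitz. Here $D$ includes the parameter derivative.

For $n\ge0$ we have $P_n=g(v_n)$, and $|v_n|\le C\omega$ by (2). Both bounds follow.

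For $n<0$ we have $P_n=g(v_n)-g(v_n+b_n)$. By (2) and (4),
$$|v_n|\le C\omega\eta^{-|n|},\qquad|b_n|\le C\omega\eta^{|n|},\qquad\|Db_n\|\le C\eta^{|n|}.$$
The powers of $\eta$ cancel in the products:
$$|P_n|\le C(|v_n|+|b_n|)\,|b_n|\le C\omega^2,$$
$$\|DP_n\|\le C|b_n|+C(|v_n|+|b_n|)\,\|Db_n\|\le C\omega.\qquad∎$$

### Step 4. The contraction

It remains to apply the usual argument that a regular zero set survives a $C^1$-small perturbation.

Choose right inverses $Q_p$ of $DG(p)$, smooth in $p\in M$, with $Q_{Sp}=SQ_pS^{-1}$. They exist locally by (H3). Right inverses form a convex set, so a partition of unity on the circle $M/S$ patches them together. Since $S$ is an isometry, $Q_p$ is uniformly bounded.

Put $\Psi(p,h)=p+Q_ph$ and $\mathcal B=\{h\in\ell^\infty:\|h\|\le r\}$. The derivative of $\Psi$ at $(p,0)$ is invertible, because $T_pM=\ker DG(p)$. The inverse function theorem and compactness of $M/S$ show that, for small $r$:

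- $\Psi$ embeds $M\times\mathcal B$;
- there is $r'>0$ such that, for every $T$, the set $\Psi(M_T\times\mathcal B)$ contains the $r'$-neighbourhood of $M_{T+1}$.

To check injectivity, suppose $\Psi(p_i,h_i)=\Psi(p_i',h_i')$ with $h_i,h_i'\to0$. After shifting and passing to a subsequence, $p_i$ and $p_i'$ have a common limit $p\in M$. But $\Psi$ is injective near $(p,0)$.

The zeros of $H$ in this tube correspond to the fixed points of
$$\Theta_p(h)=h-H(p+Q_ph).$$
With $z=\Psi(p,h)$,
$$\Theta_p(0)=-P(p),\qquad D\Theta_p(h)=\big[DG(p)-DG(z)-DP(z)\big]Q_p.$$
For $p\in M_T$ and $h\in\mathcal B$, Lemma 3 bounds these by $C\eta^{2T}$ and $C(r+\eta^T)$. Take $r$ small and then $T$ large. Then $\Theta_p$ is a $\frac12$-contraction of $\mathcal B$ into its interior. Its fixed point $h(p)$ is smooth in $p$, and for every $\eta\in(\eta_*,1)$,
$$\|h(p)\|\le2\|P(p)\|\le C\eta^{2\tau(p)}.\tag{5}$$

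Let $(u^j(p),\mu_j(p))$ be the orbit and parameter that Lemma 2 assigns to $\Psi(p,h(p))$. This defines an embedding, because (3) and $\Psi^{-1}$ recover $p$ smoothly.

### Step 5. Conclusion

**(a)** By (4) and (5), $u^j_n$ stays close to $e$ for all sufficiently negative $n$. By Lemma 1 it converges to $e$ as $n\to-\infty$. By symmetry it does so as $n\to+\infty$.

**(b)** Suppose $(u,\nu)$ $\varepsilon_0$-follows $p\in M_{T+1}$. Then $|u_0|\le\varepsilon_0+C\eta^T$. By (2), the zero $(v,\nu)$ of $H$ given by (3) lies within $C(\varepsilon_0+\eta^T)$ of $p$. This is less than $r'$ for small $\varepsilon_0$ and large $T$. So $(v,\nu)=\Psi(p',h)$ with $p'\in M_T$ and $h\in\mathcal B$. Uniqueness of the fixed point gives $h=h(p')$.

**(c)** For $k=0$ the bounds follow from (2), (4) and (5). Next differentiate the identity
$$H\big(\gamma_N(s)+Q_{\gamma_N(s)}\,h(\gamma_N(s))\big)=0$$
repeatedly in $s$. All derivatives of $H$, $\gamma_N$ and $Q_{\gamma_N}$ are bounded independently of $N$. The highest derivative of $h\circ\gamma_N$ has coefficient $\mathrm{id}-D\Theta_p$, whose inverse has norm at most $2$. By induction, $\|h\|_{m,N}\le C_m$ for every $m$.

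Thus both differences in (c) are bounded in every $C^m$ norm, uniformly in $N$ and $n$. Given $\eta$ and $k$, choose $\theta\in(\eta_*,\eta)$ and then $m$ with $\theta^{1-k/m}\le\eta$. Inequality (1), applied to the $C^0$ bounds with rate $\theta$, gives (c). ∎

## 4. The planar theorem

Now let $d=2$ and, as in [1], let $A$ have eigenvalues $\lambda^{\pm1}$ with $\lambda=\lambda(\mu)>1$. Then $\eta_*=\max_J\lambda^{-1}$. We recall the two notions that occur in the original statement.

**Length.** Take coordinates $(x,y)$ near $0$, smooth in $\mu$, in which $R(x,y)=(y,x)$ and $A=\operatorname{diag}(\lambda^{-1},\lambda)$. Linear eigencoordinates will do, as will the coordinates of [1]. Let $U=\{|x|,|y|\le\delta\}$ with $\delta$ small.

The *length* of an orbit of type $j$ is the number of consecutive iterates around $u_0$ that lie in $U$. If the first of them is $u_{-N}$, then by symmetry the length is $2N+j-1$.

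**The lifted loop.** The local stable manifold of $0$ is a graph $y=O(x^2)$. Since $\Gamma$ is connected and $\lambda>0$, all fronts in $M$ arrive along the same branch, say $x>0$. The orbits on this branch form a circle, which [1] identifies with $S^1$. Any identification that is smooth in $\mu$ will do.

Write the lifted angle as $2\pi\alpha(x,\mu)$. Fix its orientation and origin so that $\partial_x\alpha<0$ and $\alpha(\delta,\mu)=0$. Then $F$ increases $\alpha$ by $1$ along the branch. We use the phase
$$\tau(w,\mu)=\alpha(x(w_n),\mu)-n\qquad(n\text{ large}).$$
The lifted loop of [1] is
$$\Gamma_{\rm lift}=\iota(M),\qquad\iota=(2\pi\tau,\mu).$$
The pair $(\tau,\mu)$ smoothly determines $w_n$ for large $n$. One entry determines an orbit, and likewise a solution of the linearised recurrence. So $\iota$ is an injective immersion.

Fix $\varepsilon\in(0,\varepsilon_0]$ small. A symmetric orbit *follows $\Gamma$* if it $\varepsilon$-follows some front in $M$. The theorem of [1] concerns these orbits, as the remark after the proof verifies.

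**Theorem B** ([1, Theorem 2.4]). *There are $N_0$ and one-dimensional submanifolds $\Gamma_1,\Gamma_2\subset\mathbb R\times J$ with the following properties.*

1. *For $N\ge N_0$, the map $F_\mu$ has an off-site (on-site) homoclinic orbit of length $2N$ (resp. $2N+1$) following $\Gamma$ if and only if $(2\pi N+s,\mu)\in\Gamma_1$ (resp. $\Gamma_2$) for some $s\in[0,2\pi)$.*
2. *$\Gamma_j$ is exponentially close to $\Gamma_{\rm lift}$. Precisely, $\Gamma_j=\iota_j(M_T)$ for some $T$ and an embedding $\iota_j$ that satisfies, for every $k$ and every $\eta\in(\eta_*,1)$,*
$$\|\iota_j-\iota\|_{k,N}=O(\eta^{2N+j-1}).$$

*Proof.* We only have to read off the length of $u=u^j(p)$. Let $p=(w,\mu)\in M_T$ with $T$ large, and let $m$ be an integer nearest to $\tau(p)$.

For $n\ge-m-1$, the point $w_n$ lies on the stable branch at $\alpha=n+\tau$. So $w_n$ is inside $U$ for $n>-m$, and $w_{-m-1}$ is outside $U$, both with a margin independent of $p$. By Theorem A(c), the same is true of $u_n$ for $-m<n\le0$ and of $u_{-m-1}$.

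The remaining point $u_{-m}$ lies in $U$ exactly when $x(u_{-m})\le\delta$. Equivalently, $a\ge m$, where
$$a:=m+\alpha\big(x(u_{-m}),\mu_j\big).$$
By Theorem A(c) with $n=-m$, the difference $a-\tau$ is $O(\eta^{2m})$ together with each of its derivatives. In particular $|a-\tau|<\frac14$, and $u$ has length $2\lfloor a\rfloor+j-1$.

The function $a$ may jump where $m$ changes. To remove the jumps, take a smooth $\kappa:\mathbb R\to[0,1]$ with support in $(-\frac12,\frac12)$ and with $\kappa=1$ on $[-\frac14,\frac14]$. Set
$$\tau_j=\tau+\kappa(\tau-m)\,(a-\tau),\qquad\iota_j=(2\pi\tau_j,\mu_j).$$
Then $\iota_j$ is smooth and satisfies the estimate in part 2. Also $\lfloor\tau_j\rfloor=\lfloor a\rfloor$: if $|\tau-m|\le\frac14$ then $\tau_j=a$, and otherwise both integer parts equal $\lfloor\tau\rfloor$. Hence
$$u^j(p)\ \text{ has length }\ 2\lfloor\tau_j(p)\rfloor+j-1.\tag{6}$$

Being an injective immersion on a compact set is a $C^1$-open condition, and $\iota\circ S=\iota+(2\pi,0)$. So $\iota_j$ embeds $\{N\le\tau\le N+2\}$ for all large $N$. Points whose phases differ by more than $1$ have images at least $\pi$ apart. Thus $\iota_j$ embeds $M_T$ for large $T$, which proves part 2.

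The "if" in part 1 follows from (6) and Theorem A(a),(c).

For "only if", let an orbit of type $j$ and length $2N+j-1$ follow $p=(w,\mu)$. Then $w_{-N}$ is close to $U$, and so is bounded away from $e$. Since $w_n\to e$ uniformly on $M$ as $n+\tau\to-\infty$, we get $\tau(p)\ge N-C$. For large $N_0$, Theorem A(b) shows that the orbit is some $u^j(p')$. By (6), $\lfloor\tau_j(p')\rfloor=N$. ∎

**Remark (the class of orbits).** The words "following $\Gamma$" are implicit in [1]. Some such restriction is necessary, since the hypotheses say nothing about fronts outside $M$, and these generate homoclinic orbits of their own. The proof in [1, §4.1] treats symmetric orbits that enter $U$ through the sheet of the unstable manifold of $e$ along $\Gamma$, and stay in $U$ up to their centre. All sufficiently long orbits of this kind follow $\Gamma$ in our sense.

Indeed, let $W\subset U\times J$ be a compact piece of that sheet. Its backward orbits converge uniformly to $e$, and each of its points whose forward orbit stays in $U$ lies on a front in $M$. Take any sequence of orbits $(u,\nu)$ of type $j$ with
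$$(u_{-N},\nu)\in W,\qquad u_{-N},\dots,u_0\in U,\qquad N\to\infty.$$
Along a subsequence, $(u_{-N},\nu)$ converges to some $(w_0,\mu)\in W$ whose forward orbit stays in $U$. So $(w,\mu)\in M$, and $u_{i-N}\to w_i$ for each $i$.

This convergence is uniform in $i\le N$. For very negative $i$, both points are close to $e$. For large $i\le N$, both are close to $0$ by Lemma 1, since by symmetry $u$ stays in $U$ until time $N-1$. Hence $(u,\nu)$ eventually $\varepsilon$-follows $(S^Nw,\mu)$, as claimed.
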